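# A short proof of the Dong–Ge–Yang bounds on signed edge domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Ge and Yang bounded the signed edge domination number of an $n$-vertex graph in terms of its numbers of odd and even vertices, and deduced $\gamma_s'\le(4n-2)/3$. We derive both of their main theorems from one lemma, proved by a greedy walk along trails. The only outside result used is Euler's theorem. With a short matching argument, the same lemma gives the better bound $\gamma_s'\le 6n/5$.

## 1. Introduction

Graphs are finite and simple. Let $G=(V,E)$ have $n\ge1$ vertices. A vertex is *odd* or *even* according to its degree. We write $O=O(G)$ for the set of odd vertices and $t=n-|O|$ for the number of even vertices.

A *signing* is a map $f:E\to\{+1,-1\}$. Its *weight* is $f(E)=\sum_{e\in E}f(e)$. The *sum* $f(v)$ at a vertex $v$ is the total of $f$ over the edges at $v$. Thus $f(v)\equiv d(v)\pmod 2$ and $f(E)=\frac12\sum_v f(v)$.

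A signing is a *signed edge domination function* if, for every edge $uv$, the edges meeting $\{u,v\}$ have positive total:
$$f(u)+f(v)-f(uv)\ge1. \tag{1}$$
The least weight of such a function is $\gamma_s'(G)$.

### Previous results

Xu introduced this parameter [5], conjectured that $\gamma_s'(G)\le n-1$ [6], and proved $\gamma_s'(G)\le 11n/6-1$ [7]. Karami, Khodkar and Sheikholeslami [4] proved $\gamma_s'(G)\le\lceil 3n/2\rceil$, and proved the conjecture when all degrees are even or all are odd. When all degrees are odd, Akbari, Esfandiari, Barzegary and Seddighin [2] obtained $n-2\alpha'/3$, where $\alpha'$ is the matching number.

The best general bounds I know of are Theorems 1 and 2 of Dong, Ge and Yang [3], stated together here.

**Theorem A** ([3]). *For every graph $G$:*

- **(a)** $\gamma_s'(G)\le n+|O|/2$;
- **(b)** $\gamma_s'(G)\le n-2+t$ *if* $t>0$;
- **(c)** $\gamma_s'(G)\le(4n-2)/3$;
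- **(d)** $\gamma_s'(G)\le n-1$ *if* $t\in\{1,2\}$.

### What is new

The main contribution is a short, self-contained proof of Theorem A, given in Sections 2 and 3.

The only earlier proof I know is that of [3]. It imports the all-even and all-odd theorems of [4] and optimal signings of complete bipartite graphs from [1]. It also uses a reduction to 2-connected graphs, an auxiliary Eulerian graph for (a), five subcases for (b), and eight claims for (d).

None of these imported results is needed here, and neither is 2-connectivity. Everything follows from Lemma 1, which has a vertex set $R$ as a parameter. Part (a) is the case $R=V$. The case $R=\varnothing$, applied after deleting at most three edges, handles $t\le2$. Splitting a vertex reduces (b) to $t=1$.

Choosing $R$ between these extremes gives a stronger bound, which to my knowledge is new. It is proved in Section 4 and is not needed for Theorem A.

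**Theorem B.** *Every graph satisfies*
$$\gamma_s'(G)\le n+\min\{|O|/2,\ t/3\}\le 6n/5 .$$

Xu's conjecture is not settled here.

**Credit.** Several ideas are taken from [3]: the class of signings called *good* below, alternating signs on trails after deleting some edges, averaging two repairs of one signing, and the degree-two reduction in (d). The Eulerian case of Lemma 1 follows from [4], and I claim no novelty for that case.

## 2. The lemma

Let $R\subseteq V$. Call a signing $f$ **$R$-good** if

- $f(v)\ge0$ for every $v\in V$, and
- $f(u)+f(v)\ge2$ for every positive edge $uv$ with $u,v\in R$.

**Good** means $V$-good. A good signing satisfies (1). A signing with all sums at least $1$ is good.

Let $c(G,R)$ be the number of components of $G$ that have an odd number of edges and no vertex in $O\cup R$. Such a component has minimum degree at least $2$, so it contains a cycle.

We use Euler's theorem in the following form. A connected graph with at least one edge has an Euler tour if $O=\varnothing$. Otherwise its edges can be partitioned into $|O|/2$ open trails, with each odd vertex an end of exactly one.

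**Lemma 1.** *For every $R\subseteq V$, the graph $G$ has an $R$-good signing of weight at most*
$$|O\cup R|+\tfrac12|O\cap R|+c(G,R).$$

*Proof.* The bound is additive over components, so assume that $G$ is connected and has an edge. If $O\cup R=\varnothing$, sign an Euler tour $+,-,+,\dots$. All sums are then nonnegative and the weight is $c(G,R)$. So assume $O\cup R\ne\varnothing$.

If $O\neq\varnothing$, take the open trails given by Euler's theorem, and direct each so that it finishes in $R$ if possible. If $O=\varnothing$, take an Euler tour starting and finishing at some $r\in R$, and *mark* $r$. In both cases, at most $|O\setminus R|/2$ trails finish outside $R$.

**The walk.** Traverse the trails one after another. Start each with $+$ and alternate signs, with one exception:

> When passing through an unmarked vertex of $R$ that was entered by a positive edge, mark it and give the next edge the sign $+$ too.

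Call the resulting signing $g$. Let $S\subseteq R$ be the final set of marked vertices. Let $B$ be the set of vertices at which a trail finishes with a negative edge.

A passage through $v$ contributes $2$ to $g(v)$ if it marks $v$, and $0$ otherwise. An end of an open trail contributes $1$, or $-1$ if it lies in $B$. The two ends of the tour together contribute $2$ at $r$, or $0$ if $r\in B$. Writing $[\,\cdot\,]$ for an indicator, we get
$$g(v)=2[v\in S]+[v\in O]-2[v\in B]\ \ge\ -1,\qquad g(E)=|S|+\tfrac12|O|-|B|. \tag{2}$$

Let $L$ be the set of vertices of $R\setminus S$ at which a trail finishes with a positive edge, and let $L'$ be the set of tails of those edges. Then $L\subseteq O\setminus B$ and $|L'|\le|L|$. By the marking rule,
$$\text{a positive edge with head in $R$ has its head in $S$ or goes from $L'$ to $L$.} \tag{3}$$

**Two repairs.** To *lift* a set $Z\subseteq V$, choose a negative edge of $g$ at each vertex of $Z$ that has one, and make the chosen edges positive. This adds at most $2|Z|$ to the weight and decreases no sum. Since $g(v)\ge-1$ everywhere, both ends of each changed edge now have sum at least $1$. So does every vertex of $Z$.

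*First repair.* Obtain $f_1$ from $g$ by lifting $Z_1=B\cup L'$. Every vertex of $B$ has a negative edge, so (2) gives
$$f_1(v)\ge2[v\in S]+[v\in O]\ge 0.$$
By (3), a positive edge of $f_1$ inside $R$ meets $S$, or joins $L'$ to $L$, or was changed. In the first case one end has sum at least $2$. In the other two cases both ends have sum at least $1$. So $f_1$ is $R$-good.

*Second repair.* Obtain $f_2$ from $g$ by lifting $Z_2=\bigl(R\setminus(S\cup L)\bigr)\cup(B\setminus R)$. By (2), all sums are now nonnegative, and all sums in $R$ are positive, except possibly at $r$ when $O=\varnothing$. In that case all sums are even, so the positive ones are at least $2$. So $f_2$ is $R$-good.

Finally, $|Z_1|\le|B|+|L|$ and $|Z_2|=|R|-|S|-|L|+|B\setminus R|$. Hence the average weight of $f_1$ and $f_2$ is at most
$$g(E)+|Z_1|+|Z_2|\ \le\ |R|+\tfrac12|O|+|B\setminus R|\ \le\ |R|+\tfrac12|O|+\tfrac12|O\setminus R|.$$
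The last expression equals $|O\cup R|+\frac12|O\cap R|$. Take the lighter of the two signings. ∎

## 3. Proof of Theorem A

**Part (a)** is Lemma 1 with $R=V$.

For the other parts, call $P\subseteq E$ *suitable* if

- $P$ covers every even vertex of $G$,
- $G-P$ has exactly $|P|+1$ even vertices, and
- $c(G-P,\varnothing)=0$.

Given a suitable $P$, make its edges positive and sign $G-P$ by Lemma 1 with $R=\varnothing$. Every vertex is covered by $P$ or is odd in $G-P$, so every sum is at least $1$. This is a good signing of weight at most
$$|P|+(n-|P|-1)=n-1.$$

**Graphs with $t\le1$ have a good signing of weight at most $n-1$.** If $t=0$, any single edge is suitable. Suppose $t=1$, with even vertex $v$. If $v$ is isolated, delete it and use the case $t=0$ (the case $n=1$ is trivial). Otherwise any two edges $vx,vy$ form a suitable set $P$, because the even vertices of $G-P$ are $v,x,y$ and they span no cycle in $G-P$.

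**Part (b).** To *split* a non-isolated even vertex $v$, replace one edge $vx$ by $v'x$, where $v'$ is a new vertex. Both $v$ and $v'$ are then odd, and no other degree changes. A good signing of the new graph is also a good signing of $G$, since merging $v$ and $v'$ just adds two nonnegative sums.

We find a good signing of weight at most $n+t-2$ by induction on $t$. The case $t=1$ was just proved. If $t\ge2$, split an even vertex, or delete it if it is isolated. This lowers $t$ by one and does not increase $n+t$, so induction applies.

**Part (c).** If $t>0$, then (a) and (b) give
$$3\gamma_s'(G)\le(2n+|O|)+(n-2+t)=4n-2.$$
If $t=0$, then $\gamma_s'(G)\le n-1\le(4n-2)/3$.

**Part (d).** Only $t=2$ remains. Let $u,v$ be the even vertices. If one of them is isolated, delete it and use the case $t=1$. So assume neither is isolated.

*Suppose $d(v)\ge4$.* Then $v$ has at least three odd neighbours, and $u$ has an odd neighbour $z$. Choose distinct odd neighbours $x,y\ne z$ of $v$, and put $P=\{vx,vy,uz\}$. The even vertices of $G-P$ are $v,x,y,z$, and in $G-P$ the vertex $v$ has at most one neighbour among them. So $P$ is suitable unless $xyz$ is a triangle component of $G-P$.

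In that event $N_G(x)=\{v,y,z\}$ and $N_G(z)=\{u,x,y\}$. A third odd neighbour $y'$ of $v$ is therefore different from $z$ and not adjacent to $x$. Then $\{vx,vy',uz\}$ is suitable.

*Suppose $d(v)=2$,* with neighbours $a,b$. Form $G^*$ from $G-v$ by deleting $ab$ if it is present and adding it otherwise. Degree parities are preserved, so $G^*$ has exactly one even vertex. Hence it has a good signing $f$ of weight at most $n-2$. Transfer $f$ to $G$ as follows.

- If $ab\in E$, give $va,vb,ab$ the signs $+,+,-$.
- If $ab\notin E$, give $va$ the sign $+$ and $vb$ the sign $f(ab)$.

The weight rises by $1$, no old sum decreases, and the sum at $v$ is $2$ or $0$. If it is $0$, then $va$ is the only new positive edge, and the sum at $a$ has risen by $2$. So the signing is good and has weight at most $n-1$. ∎

## 4. Proof of Theorem B

Since $\min\{|O|/2,\,t/3\}\le(|O|+t)/5=n/5$, by Theorem A(a) it suffices to prove $\gamma_s'(G)\le n+t/3$. We may assume that $G$ has no isolated vertices.

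Let $W=V\setminus O$. Take a maximum matching $M$ in the bipartite graph formed by the edges between $W$ and $O$, and let $U$ be the set of unmatched vertices of $W$. As in the usual proof of Kőnig's theorem, let $X\subseteq W$ and $Y\subseteq O$ be the sets of vertices reachable from $U$ by $M$-alternating paths in this bipartite graph. In particular $U\subseteq X$. By this definition and the absence of augmenting paths:

1. Every odd neighbour of a vertex of $X$ lies in $Y$.
2. Every vertex of $Y$ is joined to $X$ by an edge outside $M$.
3. $M$ matches $Y$ bijectively with $X\setminus U$.

The remaining edges $M'\subseteq M$ match $W\setminus X$ with a set $Q\subseteq O\setminus Y$. Thus
$$t=|U|+|Y|+|Q|. \tag{4}$$

**First signing.** Make $M'$ positive, and apply Lemma 1 to $F=G-M'$ with $R=X\cup Y$. The odd vertices of $F$ form the set $(O\setminus Q)\cup(W\setminus X)$, so
$$O(F)\cup R=V\setminus Q,\qquad O(F)\cap R=Y.$$
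A component counted by $c(F,R)$ has at least three vertices, all in $Q$. So the weight is at most
$$|M'|+(n-|Q|)+\tfrac12|Y|+\tfrac13|Q|=n+\tfrac12|Y|+\tfrac13|Q|. \tag{5}$$

All sums are nonnegative. They are at least $1$ on $O$ by parity. They are at least $2$ on $W\setminus X$, whose vertices are odd in $F$ and covered by $M'$. By property 1, every edge lies inside $O$, or meets $W\setminus X$, or is an edge of $F$ inside $R$. So the signing is good.

**Second signing.** Make $M$ positive. Form $H$ from $G-M$ by splitting each vertex of $U$, and apply Lemma 1 to $H$ with $R=\varnothing$. The graph $H$ has $n+|U|$ vertices, and its even vertices are exactly the $|M|$ vertices of $Y\cup Q$. These are covered by $M$, so in $G$ every sum is at least $1$ and the signing is good.

By property 2, each vertex of $Y$ has an odd neighbour in $H$. So the components counted by $c(H,\varnothing)$ lie inside $Q$, and the weight is at most
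$$|M|+(n+|U|-|M|)+\tfrac13|Q|=n+|U|+\tfrac13|Q|. \tag{6}$$

Adding two thirds of (5) to one third of (6) and using (4) gives
$$\gamma_s'(G)\le n+\tfrac13\bigl(|Y|+|U|+|Q|\bigr)=n+\tfrac t3. \qquad ∎$$
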